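\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\len}{\mathfrak{l}}
\newcommand{\HW}{\mathcal{H}(W)}

\begin{document}

\title{Effective $0$-Hecke modules via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Mazorchuk and Steinberg
that the $0$-Hecke monoid of a finite Coxeter group has, over any field, an
effective projective module which embeds into every effective module.
The proof is a leading term argument based on the exchange property and uses
no structure theory of algebras. It yields the minimal dimension of an
effective representation for both $0$-Hecke monoids and double Catalan monoids.
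\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

A module over a monoid is called {\em effective} if different elements of the
monoid act on it by different operators. Techniques for finding the smallest
dimension of such a module are collected in \cite{MS2}. For the $0$-Hecke monoid
$\HW$ of a finite Coxeter group $W$, this problem was solved by Mazorchuk and
Steinberg in \cite[Theorem~23]{MS}. They exhibited an effective projective module
$P$ and proved that every effective module contains a copy of it. The minimal
dimension is thus $\dim P=\mathbf{v}(W)-\mathbf{r}(W)$, where $\mathbf{v}(W)$ is
the sum of the indices of the maximal standard parabolic subgroups and
$\mathbf{r}(W)$ is the rank. As an application, they obtained the value $2n-2$
for the double Catalan monoid.

The difficult part is the embedding of $P$. In \cite{MS} it is derived from the
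fact that certain summands of $P$ have simple and pairwise non-isomorphic socles.
These socles are computed using the classification of simple modules from
\cite{No}, a description of both eigenspaces of every generator, and an analysis
of orbits of parabolic subgroups on cosets. Alternatively, one can invoke the
theorem that $0$-Hecke algebras are Frobenius (see \cite{DHT} for type $A$ and
\cite{Fa} in general). After checking that the summands are indecomposable and
pairwise non-isomorphic, one then gets the statement about socles from the theory
of self-injective algebras, cf.~\cite[Section~3]{BS}.

The proof in the present paper needs none of these ingredients. The module $P$
has a basis indexed by elements of $W$. We call an index of a vector
{\em leading} if no proper prefix of it occurs in that vector. If $t$ is a simple
reflection which lengthens a leading index $w$, then the operator $e_t-1$ moves
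this leading index to $tw$. Every element of $W$ is a prefix of the longest one,
so at the last step all other terms have to disappear and a multiple of a single
basis vector remains. The embedding follows at once. This treats all summands of
$P$ together, and the description of their socles becomes a corollary.

The module $P$ and the verification that it is effective are taken from
\cite{MS}. So is the idea of embedding a left ideal by evaluation at a suitable
vector, which goes back to a lemma of Bergman in \cite{KR}. The elements $e_t-1$
are the classical generators of the $0$-Hecke algebra, and their connection with
the prefix (or weak) order is known. The closest statement we know of is in
\cite[Section~3]{JKLO}: in type $A$, a reduced word in the $e_t$ times a reduced
word in the $e_t-1$ is non-zero exactly when the lengths add. Our contribution is
the leading term argument which proves Theorem~\ref{thmsub}.

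Section~\ref{s2} lists the textbook facts that we use and constructs $P$.
In Section~\ref{s3} we prove the theorem and apply it to double Catalan monoids.
No result of \cite{MS} is assumed.

\section{$0$-Hecke monoids}\label{s2}

\subsection{Coxeter groups}\label{s2.1}

Throughout, $(W,S)$ is a finite Coxeter system with length function $\len$ and
longest element $w_0$. An {\em ascent} of $w\in W$ is an element $s\in S$ with
$\len(ws)>\len(w)$. We say that $u$ is a {\em prefix} of $w$ if $w=up$ with
$\len(w)=\len(u)+\len(p)$. The subgroup generated by $J\subseteq S$ is denoted
by $W_J$. As in \cite{MS}, we put
\begin{displaymath}
(s):=S\setminus\{s\},\qquad
\mathbf{v}(W):=\sum_{s\in S}[W:W_{(s)}],\qquad \mathbf{r}(W):=|S|.
\end{displaymath}
We use the following standard facts, see \cite[Sections~1.5, 2.3 and 2.4]{BB}.
\begin{itemize}
\item[(C1)] (Exchange property.) If $t\in S$ and $\len(tw)<\len(w)$, then a word
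for $tw$ can be obtained from any reduced word for $w$ by deleting one letter.
\item[(C2)] Every element of $W$ is a prefix of $w_0$. Every $w\neq w_0$ has an
ascent and also satisfies $\len(tw)>\len(w)$ for some $t\in S$.
\item[(C3)] Exactly one element of a coset $wW_J$, namely the longest one, has no
ascent in $J$. Moreover, $W_I\cap W_J=W_{I\cap J}$.
\end{itemize}

\subsection{The monoid and its algebra}\label{s2.2}

The monoid $\HW$ has generators $e_s$, $s\in S$, and its defining relations are
$e_s^2=e_s$ and the braid relations of $W$. Its elements are the pairwise
distinct products $z_w:=e_{s_1}\cdots e_{s_k}$, where $w\in W$ and
$s_1\cdots s_k$ is any reduced word for $w$, see \cite{No}. For $t\in S$ we have
\begin{equation}\label{eqrule}
e_tz_w=\begin{cases}z_{tw},&\text{if }\len(tw)>\len(w);\\
z_w,&\text{otherwise};\end{cases}
\end{equation}
and symmetrically for $z_we_t$. In particular, $e_0:=z_{w_0}$ is a zero element
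of $\HW$. We write $e_{(s)}$ for $z_w$, where $w$ is the longest element of
$W_{(s)}$.

Let $\Bbbk$ be an arbitrary field. By a module we mean a left module, of any
dimension, over the monoid algebra $\Bbbk\HW$. Put $b_w:=z_w-e_0$. Then
$b_{w_0}=0$, the remaining $b_w$ are linearly independent, and \eqref{eqrule} gives
\begin{equation}\label{eqdiff}
(e_t-1)b_w=\begin{cases}b_{tw}-b_w,&\text{if }\len(tw)>\len(w);\\
0,&\text{otherwise}.\end{cases}
\end{equation}

\subsection{The module $P$}\label{s2.3}

For $s\in S$, let $X_s$ be the set of all elements of $W$ whose set of ascents
equals $\{s\}$. For instance, $w_0s\in X_s$. Consider the left ideals
\begin{displaymath}
P_s:=\Bbbk\HW(e_{(s)}-e_0)\qquad\text{and}\qquad P:=\sum_{s\in S}P_s.
\end{displaymath}
The element $e_{(s)}$ is a product of generators $e_r$ with $r\neq s$, and
$e_{(s)}e_r=e_{(s)}$ for all such $r$. Hence it is an idempotent, and
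$\HW e_{(s)}$ consists of those $z_w$ for which $z_we_r=z_w$ whenever $r\neq s$.
That is,
\begin{equation}\label{eqideal}
\HW e_{(s)}=\{z_w: w\in X_s\cup\{w_0\}\}.
\end{equation}

\begin{proposition}\label{propP}
The elements $b_w$, $w\in X_s$, form a basis of $P_s$, and
$P=\bigoplus_{s\in S}P_s$. The module $P$ is projective, effective and has
dimension $\mathbf{v}(W)-\mathbf{r}(W)$.
\end{proposition}

\begin{proof}
Since $z_w(e_{(s)}-e_0)=z_we_{(s)}-e_0$, the basis is given by \eqref{eqideal}.
The sets $X_s$ are disjoint, so the sum is direct. By (C3) we have
$|X_s|=[W:W_{(s)}]-1$, which gives the dimension. Each $P_s$ is generated by an
idempotent and hence is projective.

If $z_u$ and $z_w$ agree on $P$, then $z_ue_{(s)}=z_we_{(s)}$ for all $s\in S$.
By the right-hand version of \eqref{eqrule}, the index of this element lies in
both $uW_{(s)}$ and $wW_{(s)}$. Thus $u^{-1}w$ lies in every $W_{(s)}$, and $u=w$
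by (C3).
\end{proof}

\section{Minimal effective modules}\label{s3}

\subsection{Leading terms}\label{s3.1}

Everything will be deduced from the following statement.

\begin{theorem}\label{thmsub}
Every non-zero submodule of $P$ contains $b_{w_0s}$ for some $s\in S$.
\end{theorem}

We need one familiar consequence of the exchange property
(compare \cite[Lemma~2.2.10]{BB}).

\begin{lemma}\label{lemprefix}
Let $u,w\in W$ and $t\in S$ satisfy $\len(tu)>\len(u)$ and $\len(tw)>\len(w)$.
If $tu$ or $u$ is a prefix of $tw$, then $u$ is a prefix of $w$.
\end{lemma}

\begin{proof}
If $tw=(tu)p$ and the lengths add, then $w=up$ and the lengths add.
Suppose that $tw=up$ and the lengths add. Concatenate reduced words for $u$ and
$p$. By (C1), deleting a suitable letter gives a word for $w=tup$, which is
reduced as it has $\len(w)$ letters. This letter cannot come from $u$, for then
$\len(tu)<\len(u)$. So $u$ is a prefix of $w$.
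\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsub}]
Write $a\in P$ as $a=\sum c_ub_u$, with $u$ running through $\bigcup_{s}X_s$.
Call $w$ a {\em leading index} of $a$ if $c_w\neq 0$ and no other $u$ with
$c_u\neq 0$ is a prefix of $w$. Every non-zero $a$ has one: take a shortest $w$
with $c_w\neq 0$.

Let $K$ be a non-zero submodule of $P$. Choose $a\in K$ and a leading index $w$
of $a$ so that $\len(w)$ is as large as possible. Say $w\in X_s$. By (C2), there
is $t\in S$ with $\len(tw)>\len(w)$. By \eqref{eqdiff}, the submodule $K$ contains
\begin{equation}\label{eqstep}
(e_t-1)a=c_w(b_{tw}-b_w)+\sum_{u\in U}c_u(b_{tu}-b_u),
\end{equation}
where $U$ consists of all $u\neq w$ with $c_u\neq 0$ and $\len(tu)>\len(u)$.
As $w$ is leading, Lemma~\ref{lemprefix} shows that
\begin{equation}\label{eqnot}
\text{for $u\in U$, neither $tu$ nor $u$ is a prefix of $tw$.}
\end{equation}

Suppose that $tw\neq w_0$. Then $tw\in X_s$, since $z_{tw}=e_tz_w$ lies in the
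left ideal \eqref{eqideal}. If $w$ were a prefix of $tw$, we would have $tw=ws$,
because $s$ is the only ascent of $w$. This is impossible, as $s$ is an ascent of
$tw$ but not of $ws$. Together with \eqref{eqnot}, this shows that $c_wb_{tw}$ is
the only term in \eqref{eqstep} indexed by a prefix of $tw$. So $tw$ is a leading
index of $(e_t-1)a$, contrary to the choice of $w$.

Hence $tw=w_0$. Then $\len(ws)=\len(w_0)$, so $w=w_0s$. Since every element is a
prefix of $w_0$, the set $U$ is empty by \eqref{eqnot}. Now \eqref{eqstep} says
that $-c_wb_{w_0s}\in K$.
\end{proof}

\begin{remark}\label{remexplicit}
{\rm
Iterating \eqref{eqstep} gives an explicit formula. If $w\in X_s$ is any leading
index of $a\in P$ and $w_0=t_k\cdots t_1w$, where $t_i\in S$ and
$k=\len(w_0)-\len(w)$, then
\begin{displaymath}
(e_{t_k}-1)\cdots(e_{t_1}-1)a=-c_wb_{w_0s}.
\end{displaymath}
For example, let $W$ be the symmetric group $S_3$ and
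$a=\alpha b_{s_1}+\beta b_{s_2}+\gamma b_{s_1s_2}+\delta b_{s_2s_1}$.
The operator $e_{s_2}-1$ sends $a$ to
$\alpha(b_{s_2s_1}-b_{s_1})-\gamma b_{s_1s_2}$, and $e_{s_1}-1$ sends the latter
to $-\alpha b_{s_2s_1}$.
}
\end{remark}

\subsection{$0$-Hecke monoid}\label{s3.2}

We come to the main result, the second claim of which is \cite[Theorem~23]{MS}.

\begin{theorem}\label{thmmain}
Let $(W,S)$ be a finite Coxeter system, $\Bbbk$ a field and $M$ a
$\Bbbk\HW$-module.
\begin{enumerate}[$($a$)$]
\item\label{thmmain.1} Let $J\subseteq S$. If $z_{w_0s}$ and $e_0$ act differently
on $M$ for each $s\in J$, then $\bigoplus_{s\in J}P_s$ embeds into $M$.
\item\label{thmmain.2} If $M$ is effective, then the projective module
\begin{displaymath}
P=\bigoplus_{s\in S}\Bbbk\HW(e_{(s)}-e_0)
\end{displaymath}
embeds into $M$. The smallest dimension of an effective module is
$\mathbf{v}(W)-\mathbf{r}(W)$ and, up to isomorphism, only $P$ attains it.
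\end{enumerate}
\end{theorem}

\begin{proof}
For $s\in J$ choose $v_s\in M$ with $b_{w_0s}v_s\neq 0$. Consider the homomorphism
$\bigoplus_{s\in J}P_s\to M$ given on $P_s$ by $a\mapsto av_s$. Its kernel is a
submodule of $P$ which contains none of the $b_{w_0s}$, $s\in S$, and so it is
zero by Theorem~\ref{thmsub}. This proves claim \eqref{thmmain.1}.
Claim \eqref{thmmain.2} follows from the case $J=S$ and Proposition~\ref{propP}.
\end{proof}

Write $\mathcal{H}_n$ for the $0$-Hecke monoid of the symmetric group $S_n$ with
generators $s_i=(i,i+1)$.

\begin{corollary}\label{corSn}
The smallest effective $\mathcal{H}_n$-module has dimension $2^n-n-1$.
\end{corollary}

\begin{proof}
Here $\mathbf{v}(S_n)=\sum_{i=1}^{n-1}\binom{n}{i}=2^n-2$ and $\mathbf{r}(S_n)=n-1$.
\end{proof}

We also recover \cite[Theorem~20]{MS}, on which the original proof was based.

\begin{corollary}\label{corsocle}
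The socle of $P_s$ is the line $\Bbbk b_{w_0s}$. A generator $e_t$ acts on it by
$0$ if $t=w_0sw_0$ and by $1$ otherwise.
\end{corollary}

\begin{proof}
We have $\len(tw_0s)>\len(w_0s)$ exactly when $tw_0s=w_0$. So, by \eqref{eqdiff},
this line is a submodule with the stated action. By Theorem~\ref{thmsub}, it lies
in every non-zero submodule of $P_s$.
\end{proof}

\subsection{Double Catalan monoid}\label{s3.3}

For $1\leq i<n$, let $\varepsilon_i$ be the Boolean sum of the $n\times n$
identity matrix and the permutation matrix of $s_i$. The monoid of Boolean
matrices generated by the $\varepsilon_i$ is the {\em double Catalan monoid}
$\mathcal{DC}_n$ of \cite{MS}. We assume $n\geq 3$, so that $s_1\neq s_{n-1}$;
the monoid $\mathcal{DC}_2\cong\mathcal{H}_2$ is covered by Corollary~\ref{corSn}.
The $\mathcal{H}_n$-module $Q:=P_{s_1}\oplus P_{s_{n-1}}$ has dimension $2n-2$.
We first verify directly the following observation from \cite[7.2]{MS}.

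\begin{proposition}\label{propDC}
The image of $\mathcal{H}_n$ in $\mathrm{End}_{\Bbbk}(Q)$ is isomorphic to
$\mathcal{DC}_n$ via $e_{s_i}\mapsto\varepsilon_i$.
\end{proposition}

\begin{proof}
Let $g_i^+$ and $g_i^-$ be the transformations of $\{1,\dots,n\}$ given by
$i\mapsto i+1$ and $i+1\mapsto i$, respectively, all other points being fixed.
By \eqref{eqideal}, the set $\mathcal{H}_ne_{(s_1)}$ consists of the $z_w$ with
$w(2)>\dots>w(n)$. Label such $z_w$ by $w(1)$. The condition
$\len(s_iw)>\len(w)$ means that $i$ precedes $i+1$ in $w(1),\dots,w(n)$, which
here happens exactly when $w(1)=i$. So $e_{s_i}$ acts on the labels as $g_i^+$.
In the same way, $e_{s_i}$ acts as $g_i^-$ on $\mathcal{H}_ne_{(s_{n-1})}$, where
$z_w$ is labeled by $w(n)$. The map $z\mapsto z-e_0$ is injective, commutes with
the action and takes the union of these two left ideals to a spanning set of $Q$.
Thus two words in the generators agree on $Q$ if and only if they give the same
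product of the $g_i^+$ and the same product of the $g_i^-$.

Identify Boolean columns with subsets of $\{1,\dots,n\}$. Then $\varepsilon_i$
sends a non-empty interval $[p,q]$ to
$[p,q]\cup s_i[p,q]=[g_i^-(p),g_i^+(q)]$. Hence column $j$ of
$\varepsilon_{i_1}\cdots\varepsilon_{i_k}$ is the interval
\begin{displaymath}
[\,g_{i_1}^-\cdots g_{i_k}^-(j),\ g_{i_1}^+\cdots g_{i_k}^+(j)\,].
\end{displaymath}
So two words agree in $\mathcal{DC}_n$ under exactly the same condition.
\end{proof}

This yields \cite[Theorem~25]{MS}.

\begin{theorem}\label{thmDC}
For $n\geq 3$ and any field $\Bbbk$, the $\mathcal{DC}_n$-module $Q$ is effective
and embeds into every effective $\mathcal{DC}_n$-module. In particular, the
smallest dimension of such a module is $2n-2$ and, up to isomorphism, only $Q$
attains it.
\end{theorem}

\begin{proof}
By Proposition~\ref{propDC}, the module $Q$ is effective. Let
$s\in\{s_1,s_{n-1}\}$. The vector $e_{(s)}-e_0\in Q$ is sent to $b_{w_0s}\neq 0$ by
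$z_{w_0s}$ and to $0$ by $e_0$. These two elements therefore have different images
in $\mathcal{DC}_n$, and so they act differently on every effective
$\mathcal{DC}_n$-module. It remains to apply
Theorem~\ref{thmmain}\eqref{thmmain.1} with $J=\{s_1,s_{n-1}\}$.
\end{proof}

\end{document}
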